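\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\claim}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Phase-Broken $S_3$ Symmetry Reproduces\\
Arbitrary Quark and Lepton Masses and Mixings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any two $3\times3$ quark mass matrices have a weak basis in
which $S_3$ symmetry is broken by phases alone. For the observed quarks all
the phases can be kept below $0.064$. The theorem fails for four or more
generations. It extends to see-saw neutrinos together with the charged
leptons. We also give a four-parameter see-saw solution with a single phase
which agrees with the JUNO data. It has normal ordering, maximal
$\theta_{23}$ and CP violation, $m_1\simeq0.18$~meV and
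$m_{ee}\simeq1.3$~meV.
\end{abstract}

\newpage

The permutation group of the three generations has been used as a flavor
symmetry since the work of Pakvasa and Sugawara\cite{PS}. An $S_3$ invariant
mass matrix has two degenerate masses, so the symmetry must be broken, and
many breaking patterns have been tried\cite{XYZ,DGS}. Kaneko and
Sugawara\cite{KS} proposed to leave the moduli invariant and to put all of
the breaking into phases:
\begin{equation}\label{form}
M=\begin{pmatrix}
a e^{i\delta_{11}} & b e^{i\delta_{12}} & b e^{i\delta_{13}}\\
b e^{i\delta_{21}} & a e^{i\delta_{22}} & b e^{i\delta_{23}}\\
b e^{i\delta_{31}} & b e^{i\delta_{32}} & a e^{i\delta_{33}}
\end{pmatrix},\qquad a,b\ge0 .
\end{equation}
We call such a matrix \emph{phase-broken}. They fitted $MM^\dagger$
numerically to the quark data. For the neutrinos they obtained trimaximal
mixing, but had to exempt the charged leptons from (\ref{form}).

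The case $a=b$ is the older hypothesis of universal strength of Yukawa
couplings\cite{USY}. It is known to have difficulty in producing enough CP
violation\cite{USYCP}, and its parameter space has recently been mapped
numerically\cite{FH}. Certain patterns of zeros are known to be mere choices
of weak basis\cite{WB}. As far as we know, no such theorem has been proved
for (\ref{form}).

In this letter we show that (\ref{form}) reproduces exactly \emph{every}
set of quark masses and mixings, and that three is the largest number of
generations for which this is true. We prove the corresponding statement for
the see-saw mechanism, with no exception for the charged leptons.
Predictions therefore require further conditions. We give one example which,
unlike the trimaximal solutions of Refs.~\cite{KS,DGS}, agrees with the
solar angle measured by JUNO\cite{JUNO}.

Below, $\omega=e^{2\pi i/3}$, and $J$ is the matrix with all entries equal
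to one.

\vspace{1em}
\noindent
(A) Quark sector

If $M$ is phase-broken, then
\begin{equation}\label{H}
MM^\dagger=\begin{pmatrix}
k&f&\bar g\\ \bar f&k&h\\ g&\bar h&k
\end{pmatrix},\qquad k=a^2+2b^2 .
\end{equation}
The fit of Ref.~\cite{KS} was made to (\ref{H}). It rests on the assertion,
made there without proof, that (\ref{H}) with
$\mathrm{Re}f,\mathrm{Re}\,g,\mathrm{Re}\,h\le k$ is equivalent to
(\ref{form}). These inequalities are not sufficient, since $f=g=h=-k$ gives
a negative eigenvalue. The correct statement is the following.

\claim{Theorem 1}{A Hermitian $3\times3$ matrix equals $MM^\dagger$ for some
phase-broken $M$ if and only if it is positive semidefinite and has constant
diagonal. One can always take $a\ge b$.}

The difficulty is that a right-handed rotation must solve five nonlinear
equations at once. We treat them by a topological argument of the kind
introduced by Kakutani for real orthonormal frames\cite{Kak}; see
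Ref.~\cite{BK} for cyclic actions on complex flags. We use Dold's
theorem\cite{Dold} in this form: if $Z_3$ acts freely on the sphere $S^3$ and
on a finite two-dimensional cell complex $Y$, then no continuous map
$S^3\to Y$ commutes with the actions.

\claim{Lemma}{Let $T$ be a Hermitian $3\times3$ matrix. Let $F$ be a
continuous map from the unit vectors of $\mathbb C^3$ to $\mathbb R^2$ with
$F(e^{i\alpha}e)=F(e)$. Let $d_1,d_2,d_3\in\mathbb R^2$ have zero sum and
not all vanish. Then there are an orthonormal basis $e_1,e_2,e_3$, a point
$p\in\mathbb R^2$ and a number $t\ge0$ such that}
\begin{equation}\label{lemma}
e_j^\dagger Te_j=\tfrac13\,\mathrm{tr}\,T,\qquad
F(e_j)=p+t\,d_j\qquad(j=1,2,3).
\end{equation}

\pf We may take $T$ traceless. Since $F$ is bounded, so are $p$ and $t$ in
any solution. The set of $T$ for which the lemma holds is therefore closed,
and we may assume $\det T\ne0$. After a change of basis, and of the sign of
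$T$ if necessary,
\[
T=\mathrm{diag}(-\lambda_1,-\lambda_2,\lambda_1+\lambda_2),
\qquad\lambda_1,\lambda_2>0 .
\]
Call a unit vector \emph{null} if $e^\dagger Te=0$. The third component of a
null vector does not vanish. Let $\Sigma$ be the set of null vectors for
which it is positive. These are the normalized vectors $(\xi_1,\xi_2,1)$ with
$\lambda_1|\xi_1|^2+\lambda_2|\xi_2|^2=\lambda_1+\lambda_2$, so $\Sigma$ is a
three-sphere. Define
\[
Z=\{R=(e_1,e_2,e_3)\in SU(3):\ e_1,e_2,e_3\in\Sigma\}.
\]
Cyclic permutation of the columns is a free action of $Z_3$ on $Z$.

We first show that $Z$ is also a three-sphere. Fix $e_1\in\Sigma$. The
Hermitian form $T$ restricted to the plane $e_1^\perp$ is traceless. It is
not zero, because this plane contains a unit vector with vanishing third
component, on which $T$ is negative. It thus has orthonormal eigenvectors
$w_\pm$ with opposite nonzero eigenvalues. Up to the phase of each vector,
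the ordered orthonormal pairs of null vectors in the plane are
\[
(w_++zw_-)/\sqrt2,\qquad (w_+-zw_-)/\sqrt2,\qquad |z|=1 .
\]
Let $\alpha_\pm$ be the third components of $w_\pm$. Since
$\alpha_++z\alpha_-\neq0$ for all $|z|=1$, we have
$|\alpha_+|\ne|\alpha_-|$. Dividing the two vectors by the phases of their
third components gives $e_2,e_3\in\Sigma$ with
\[
\det(e_1,e_2,e_3)=-\det(e_1,w_+,w_-)\,
\frac{|\alpha_+^2\bar z-\alpha_-^2z|}{\alpha_+^2\bar z-\alpha_-^2z}.
\]
The real-linear map $z\mapsto\alpha_+^2\bar z-\alpha_-^2z$ is invertible
because $|\alpha_+|\ne|\alpha_-|$. Exactly one $z$ on the unit circle
therefore makes the determinant equal to one. Hence $R\mapsto e_1$ is a
continuous bijection from the compact set $Z$ to $\Sigma$, and so it is a
homeomorphism.

Now put
\[
\Phi(R)=\sum_j\omega^jF(e_j)\in\mathbb C^2,\qquad
d=\sum_j\omega^jd_j .
\]
For real vectors $x_j$, the sum $\sum_j\omega^jx_j$ vanishes exactly when
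$x_1=x_2=x_3$. Thus $d\ne0$, and it suffices to find $R\in Z$ with
$\Phi(R)=td$ and $t\ge0$.

Suppose there is none. A cyclic permutation of the columns multiplies $\Phi$
by $\omega^{\pm1}$. Hence $\Phi/|\Phi|$ maps $Z$ to the unit sphere of
$\mathbb C^2$ and misses all three points $\omega^jd/|d|$. Choose unitary
coordinates $(z_1,z_2)$ in which $d/|d|=(1,0)$. The part $Y$ of the sphere on
which $z_1^3$ is real and nonpositive consists of three discs with a common
boundary circle. It cuts the sphere into three lens-shaped balls whose
centers are the missed points. In each ball, project from the center to the
boundary along great circles. This projection commutes with multiplication
by $\omega$, which acts freely on $Y$. We obtain a map $Z\to Y$ forbidden by
Dold's theorem. \epf

We shall also use a special case. If the second component of $F$ vanishes
identically and that of some $d_j$ does not, then $t=0$. Thus:
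\begin{itemize}
\item[$(*)$] There is an orthonormal basis in which $T$ has constant diagonal
and on which a given real, continuous, phase-invariant function takes three
equal values.
\end{itemize}

\noindent\textit{Proof of Theorem 1.} Necessity is clear from (\ref{H}).
Conversely, write the given matrix as $LL^\dagger$, with diagonal entries
$k$ and any choice of the $3\times3$ matrix $L$. Apply the lemma to
\[
T=L^\dagger L,\qquad F(e)=\bigl(|(Le)_1|^2,|(Le)_2|^2\bigr),\qquad
d_j=(\Delta_{1j},\Delta_{2j}),
\]
where $\Delta=\mathbf 1-J/3$. Put $M=LR$ with $R=(e_1,e_2,e_3)$. Then
$MM^\dagger=LL^\dagger$, so each row of $M$ has squared norm $k$. Summing the
second equation of (\ref{lemma}) over $j$ gives $p=(k/3,k/3)$. Therefore
\begin{equation}\label{mod}
|M_{ij}|^2=\frac k3+t\,\Delta_{ij}
\end{equation}
for $i=1,2$. By the first equation of (\ref{lemma}), each column of $M$ also
has squared norm $k$, so (\ref{mod}) holds for $i=3$ as well. This is
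(\ref{form}) with $a^2-b^2=t\ge0$. \epf

\claim{Theorem 2}{For any complex $3\times3$ matrices $M_u,M_d$ there are
unitary $U,R_u,R_d$ such that $UM_uR_u$ and $UM_dR_d$ are both phase-broken,
with $a\ge b$. Thus (\ref{form}) reproduces any six quark masses and any CKM
matrix.}

\pf Apply $(*)$ to $T=M_uM_u^\dagger$ and the function
$e^\dagger M_dM_d^\dagger e$. This gives $U$ for which both
$UM_qM_q^\dagger U^\dagger$ have constant diagonal. (This step also follows
from a classical theorem\cite{Fil} applied to
$M_uM_u^\dagger+iM_dM_d^\dagger$.) The proof of Theorem~1 with $L=UM_q$ then
supplies $R_q$. \epf

We next ask how large the breaking has to be for the observed quarks. We use
only
\begin{equation}\label{data}
m_c/m_t\le0.004,\qquad m_s/m_b\le0.02,\qquad 0.9990\le|V_{tb}|\le0.9992 .
\end{equation}
The values at 1~TeV are $0.0036$, $0.019$ and $0.99908$\cite{AHS}.

\claim{Corollary}{Under (\ref{data}), the basis of Theorem~2 can be chosen so
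that all eighteen phases satisfy $|\delta_{ij}|<0.064$, with
$1\le a_u/b_u\le1.017$ and $1\le a_d/b_d\le1.084$. In every phase-broken
basis some $|\delta_{ij}|$ exceeds $0.019$.}

\pf Write a phase-broken matrix as $M=m_3(ur^\dagger+E)$, where $u,r$ are the
unit singular vectors of the heaviest quark. Then $u^\dagger E=0$, $Er=0$ and
$\|E\|=\rho\equiv m_2/m_3$. The sum $|u_i|^2+(EE^\dagger)_{ii}$ does not
depend on $i$, so $\bigl||u_i|^2-\frac13\bigr|\le\frac23\rho^2$. The same
holds for $r$, because $M^\dagger M$ also has constant diagonal. Hence all
$|u_i|^2$ and $|r_j|^2$ lie in $[0.333,0.3337]$. From
$|E_{ij}|^2\le\rho^2(1-|u_i|^2)(1-|r_j|^2)$ we get
\begin{equation}\label{zeta}
M_{ij}=m_3u_i\bar r_j(1+\zeta_{ij}),\qquad|\zeta_{ij}|\le2.01\rho .
\end{equation}
Since $a^2/b^2=|M_{11}M_{22}/(M_{12}M_{21})|$, we have
$a/b\le(1+2.01\rho)/(1-2.01\rho)$. This gives the bounds on the moduli.

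Let $u$ and $u'$ belong to the top and bottom quarks, with
$u^\dagger u'=|V_{tb}|$, and write $\bar u_iu_i'=w_ie^{i\varphi_i}$ with
$w_i>0$. The bounds above give $w_i\ge0.333$ and
\[
1-10^{-6}\le\sum_iw_i=1-\tfrac12\sum_i(|u_i|-|u'_i|)^2\le1 .
\]
Thus $\sum_iw_i(1-\cos\varphi_i)\le0.001$, and $|\varphi_i|<0.078$. Rephase
the right-handed fields to make both vectors $r$ positive. Rephase the
left-handed doublets so that $\arg u_i=-0.7\varphi_i$ and
$\arg u'_i=0.3\varphi_i$. By (\ref{zeta}), the up phases are at most
$0.0546+0.0081$ in modulus and the down phases at most $0.0234+0.0403$.

For the last statement, suppose that all $|\delta_{ij}|\le0.019$. Then
$|\arg(MM^\dagger)_{ij}|\le0.038$ in both sectors. Since
$|(EE^\dagger)_{ij}|\le\rho^2$, it follows that
$|\arg(u_i\bar u_j)|\le0.0393$, and likewise for $u'$. The three $\varphi_i$
then lie in an arc of length $0.0786$. This gives
$|V_{tb}|\ge(1-10^{-6})\cos0.0393>0.9992$, contrary to (\ref{data}). \epf

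For $N$ generations we again call a matrix phase-broken if it has one modulus
on the diagonal and one off it. Theorem~2 cannot be extended in any of the
following three directions.

\claim{Proposition}{Theorem~2 is false for every $N\ge4$, even if $a<b$ is
allowed. For $N=3$ it becomes false if both matrices are required to have
$a=b$, or if both are required to be symmetric.}

The obstruction is the suppression of CP violation that is familiar in the
case $a=b$\cite{USYCP}.

\pf Take orthonormal vectors $u,v,\tilde v\in\mathbb C^N$, and put
$v'=(v+\tilde v)/\sqrt2$ and $w=(v+i\tilde v)/\sqrt2$. The product
\begin{equation}\label{triple}
(v^\dagger v')(v'^\dagger w)(w^\dagger v)=(1+i)/4
\end{equation}
depends neither on the basis nor on the phases of the three vectors. With
$Q=\exp[\epsilon(wu^\dagger-uw^\dagger)]$, let
\[
M_uM_u^\dagger=uu^\dagger+\epsilon^2vv^\dagger,\qquad
M_dM_d^\dagger=Q(uu^\dagger+\epsilon^2v'v'^\dagger)Q^\dagger .
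\]
Suppose that a phase-broken basis exists along a sequence $\epsilon\to0$, and
express all vectors in it. We have $M_u=ur^\dagger+\epsilon vs^\dagger$ with
$r,s$ orthonormal. The diagonals of $M_uM_u^\dagger$ and $M_u^\dagger M_u$
are constant. After rephasing, $u$ and $r$ therefore equal $n+O(\epsilon^2)$,
where $n=(1,\dots,1)^T/\sqrt N$, and
\[
|(M_u)_{ij}|=1/N+\epsilon\,\mathrm{Re}(v_i\bar s_j)+O(\epsilon^2).
\]
Pass to a subsequence along which all the unit vectors converge. In the limit
the matrix $\mathrm{Re}(v_i\bar s_j)$ is a combination of $\mathbf 1$ and $J$
that annihilates $n$. It thus equals $\lambda(\mathbf 1-nn^T)$.

In each of the three cases $\lambda=0$. For $N\ge4$, the reason is that this
matrix has rank at most two. For $a=b$, it is a multiple of $J$. For
symmetric $M_u$, we rephase rows and columns alike, so that
$s\propto\bar v$. The matrix is then $xx^T-yy^T$ with real $x,y$, and for
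$N=3$ its determinant $\lambda^2$ on $n^\perp$ is nonpositive.

Hence $vs^\dagger$ is imaginary in the limit, and $v$ is a real vector times
a phase. The heavy down vector is $Qu=n+\epsilon w+O(\epsilon^2)$. The
rephasing that makes it positive tends to the identity, so the same argument
applies to $v'$. Finally, the constant diagonal of $M_dM_d^\dagger$ requires
$\mathrm{Re}\,w=O(\epsilon)$. The product (\ref{triple}) is then real in the
limit, a contradiction. \epf

The pairs that can be brought to any of these forms make up a closed set,
because the group of basis changes is compact. The failure therefore extends
to nearby pairs with all masses nonzero.

\vspace{1em}
\noindent
(B) Lepton sector

The light neutrino mass matrix is given by the see-saw formula
\begin{equation}\label{seesaw}
M_\nu=-M^D(M^M)^{-1}(M^D)^T .
\end{equation}
Following Ref.~\cite{KS}, we keep the Dirac matrix exactly $S_3$ invariant,
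\begin{equation}\label{MD}
M^D=m_D\begin{pmatrix}1&c&c\\c&1&c\\c&c&1\end{pmatrix},
\end{equation}
and take $M^M$ symmetric and phase-broken. We treat two cases.

\medskip\noindent
(1) Phase-broken charged leptons

A change of basis of the lepton doublets acts as $M_l\to UM_l$ and
$M_\nu\to UM_\nu U^T$.

\claim{Theorem 3}{Let $M_l$ be arbitrary and let $M_\nu$ be symmetric and
invertible. There is a weak basis in which $M_l$ is phase-broken and $M_\nu$
is given by (\ref{seesaw}) and (\ref{MD}), with complex $m_D,c$ and a
symmetric phase-broken $M^M$. Thus all nonzero lepton masses, all mixing
angles and all Dirac and Majorana phases are attained.}

\pf Put $X=-M_\nu^{-1}$. It transforms as $X\to R^TXR$ with $R=U^\dagger$.
Apply $(*)$ to $T=X^\dagger X$ and the function $|e^TXe|$. In the resulting
basis the columns of $X$ have equal norms and the diagonal entries have equal
moduli. Since $X$ is symmetric,
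\[
|X_{12}|^2+|X_{13}|^2=|X_{12}|^2+|X_{23}|^2=|X_{13}|^2+|X_{23}|^2 ,
\]
so $X$ is phase-broken. Let $H=M_lM_l^\dagger$ in this basis.

We make a second change of basis $U=C_\theta P$. Here $P$ is a diagonal phase
matrix, and $C_\theta=\mathbf 1+(e^{i\theta}-1)J/3$ is unitary and $S_3$
invariant. The diagonal of $UHU^\dagger$ is constant exactly when
\[
G(\theta,P)\equiv\sum_j\omega^j(UHU^\dagger)_{jj}=0 .
\]
At $\theta=0$, $G$ does not depend on $P$. At $\theta=2\pi/3$ the entries of
$C_\theta$ are $e^{i\pi/6}\omega^{(j-l)^2}/\sqrt3$, and summing over $j$
gives
\begin{equation}\label{G}
G(2\pi/3,P)=H_{12}z_1+\omega H_{23}z_2+\omega^2H_{31}z_3 .
\end{equation}
The numbers $z_l=P_l\bar P_{l+1}$ (indices mod 3) are arbitrary phases with
product one.

If $|H_{12}|,|H_{23}|,|H_{31}|$ obey the triangle inequalities, some three
phases make (\ref{G}) vanish. Multiplying them by a common phase makes their
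product one. Otherwise one modulus, say $|H_{12}|$, exceeds the sum of the
others. Along the loop $(z_1,z_2,z_3)=(e^{i\phi},e^{-i\phi},1)$, the function
(\ref{G}) then winds once around zero. At $\theta=0$ it is constant on the
same loop, so $G$ must vanish somewhere on the loop for some
$\theta\in[0,2\pi/3]$.

In either case we have found $U$ such that $UHU^\dagger$ has constant
diagonal. By Theorem~1, a right-handed rotation makes $UM_l$ phase-broken.
The neutrino matrix becomes $-C_\theta(\bar PX\bar P)^{-1}C_\theta^T$. This
is (\ref{seesaw}) with $M^D=mC_\theta$ and $M^M=m^2\bar PX\bar P$, for any
mass $m>0$. \epf

For Dirac neutrinos, Theorem~2 applies without change.

\medskip\noindent
(2) Diagonal charged leptons and a single phase

We now impose the stronger assumptions of Ref.~\cite{KS}. The matrix $M_l$ is
diagonal and $c$ is real. The matrix $M^M/a$ has unit diagonal, and its
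$12$, $13$ and $23$ entries are $\eta e^{i\delta_1}$, $\eta e^{i\delta_2}$
and $\eta e^{i\delta_3}$.

The solution given there, obtained for small $\delta_j$, is excluded. Its
$M_\nu$ annihilates $(1,1,1)^T$. A massless state must be $\nu_1$ or $\nu_3$,
and neither has $|U_{ei}|^2$ near $1/3$. Moreover, any model in which this
vector is $\nu_2$ has $\sin^2\theta_{12}=1/(3\cos^2\theta_{13})=0.341$, which
is $5.8$ standard deviations from the JUNO value\cite{JUNO,KK}.

The same mass matrices have a different solution. Take
$\delta_1=-\delta_2=\delta$ and $\delta_3=0$:
\begin{equation}\label{MM}
M^M=a\begin{pmatrix}
1&\eta e^{i\delta}&\eta e^{-i\delta}\\
\eta e^{i\delta}&1&\eta\\
\eta e^{-i\delta}&\eta&1
\end{pmatrix}.
\end{equation}
This choice preserves the exchange $2\leftrightarrow3$ combined with CP. That
is the $\mu$--$\tau$ reflection symmetry\cite{mutau}, which has been used in
other see-saw models\cite{XZ}. Write $\eta e^{i\delta}=x+iy$, and let $W$ be
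the unitary matrix with columns $(1,0,0)^T$, $(0,1,1)^T/\sqrt2$ and
$(0,i,-i)^T/\sqrt2$. Then $D=W^\dagger M^DW/m_D$ and $K=W^TM^MW/a$ are real:
\[
D=\begin{pmatrix}1&\sqrt2c&0\\ \sqrt2c&1+c&0\\0&0&1-c\end{pmatrix},\qquad
K=\begin{pmatrix}1&\sqrt2x&-\sqrt2y\\ \sqrt2x&1+\eta&0\\
-\sqrt2y&0&\eta-1\end{pmatrix}.
\]
We have $\det K=-(1-\eta)^2(1+2\eta)-4y^2$ and $K^{-1}=A/\det K$, where
\[
A=\begin{pmatrix}
\eta^2-1&\sqrt2x(1-\eta)&\sqrt2y(1+\eta)\\
\sqrt2x(1-\eta)&\eta-1-2y^2&-2xy\\
\sqrt2y(1+\eta)&-2xy&1+\eta-2x^2
\end{pmatrix}.
\]
For $\eta\neq1$, equation (\ref{seesaw}) becomes, with no expansion in the
phase,
\begin{equation}\label{S}
M_\nu=\mu\,WSW^T,\qquad S=\frac{DAD}{1-\eta},\qquad
\mu=\frac{m_D^2(\eta-1)}{a\det K}.
\end{equation}
The real symmetric matrix $S$ is diagonalized by a real orthogonal matrix
$O$. If its eigenvalues $\sigma_i$ are distinct, then
\begin{equation}\label{obs}
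m_i=|\mu\sigma_i|,\qquad
|U_{ei}|^2=\frac{(\sigma_i-S_{22})(\sigma_i-S_{33})-S_{23}^2}
{\prod_{j\ne i}(\sigma_i-\sigma_j)},\qquad m_{ee}=|\mu S_{11}| .
\end{equation}
The mixing matrix $U$ is $WO$ up to the phases of its columns, so
$|U_{\mu i}|=|U_{\tau i}|$. For nonzero mixing angles this means
$\theta_{23}=45^\circ$ and $\delta_{CP}=\pm90^\circ$\cite{mutau}. The two
signs are exchanged by $\delta\to-\delta$.

There are four real parameters. We choose
\begin{equation}\label{point}
c=-0.59,\qquad\eta=1.056,\qquad y=0.043\ \ (x<0),\qquad
|\mu|=6.03\ \text{meV},
\end{equation}
so that $x=-1.055124$ and $\delta=\pi-0.0407$. Substitution in (\ref{S})
gives
\[
S=\begin{pmatrix}
-0.21613&0.38437&-1.40019\\
0.38437&-0.56745&1.90567\\
-1.40019&1.90567&7.70050
\end{pmatrix}.
\]
Its characteristic polynomial is
$\sigma^3-6.91692\,\sigma^2-11.65117\,\sigma+0.34703$. The roots, and the
values that follow from (\ref{obs}), are
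\begin{align*}
\sigma_i&=0.02928,\quad-1.42575,\quad8.31339,\\
|U_{ei}|^2&=0.6811,\quad0.2965,\quad0.02245 .
\end{align*}
Table~\ref{tab} compares the result with experiment. The remaining outputs
are normal ordering, a CP parity of $\nu_2$ opposite to that of $\nu_1$ and
$\nu_3$, and
\begin{equation}\label{pred}
m_1=0.18\ \text{meV},\qquad \sum_im_i=58.9\ \text{meV},\qquad
m_{ee}=1.30\ \text{meV}.
\end{equation}

\begin{table}[!ht]
\begin{center}
\begin{tabular}{lll}
\hline
Quantity&Measured&From (\ref{point})\\
\hline
$\sin^2\theta_{12}$&$0.3036\pm0.0064$&$0.3033$\\
$\Delta m^2_{21}\ [10^{-5}\,\mathrm{eV}^2]$&$7.388\pm0.078$&$7.388$\\
$\sin^2\theta_{13}$&$0.0225\pm0.0006$&$0.02245$\\
$\Delta m^2_{31}\ [10^{-3}\,\mathrm{eV}^2]$&$2.51\pm0.02$&$2.513$\\
\hline
$\sin^2\theta_{23}$&$0.470$ ($3\sigma$: $0.435$--$0.584$)&$1/2$\\
$\delta_{CP}$&$212^\circ$ ($3\sigma$: $125^\circ$--$365^\circ$)&
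$270^\circ$ or $90^\circ$\\
\hline
\end{tabular}
\end{center}
\caption{Oscillation parameters. The first two measurements are from
JUNO\cite{JUNO}, and the others are from NuFIT~6.1 for normal
ordering\cite{NuFIT}. The upper four rows were used to choose (\ref{point}).
\label{tab}}
\end{table}

We add two remarks on this solution.

(1) The phase is close to $\pi$ rather than to zero. At $\delta=\pi$, the
matrix (\ref{MM}) is invariant under the permutations conjugated by
$\mathrm{diag}(-1,1,1)$. Thus $M^D$ and $M^M$ respect two differently aligned
copies of $S_3$, and the second is broken by a phase of only $0.04$. The
misalignment removes the trimaximal eigenvector.

(2) The values (\ref{pred}) are tree-level results at the point
(\ref{point}). We have not shown that (\ref{MM}) has no other viable
solution. The predictions for $\theta_{23}$ and $\delta_{CP}$ hold for any
viable solution. With $\delta_{CP}=270^\circ$ both lie inside the quoted
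$3\sigma$ ranges, though away from the best fit, so long-baseline experiments
can exclude (\ref{MM}).

\medskip
We close with the consequences for model building.

(1) A successful quark fit of (\ref{form}) with free phases is not evidence
for $S_3$, since any data can be fitted. Nor is the smallness of the
breaking, which follows from the hierarchies (\ref{data}). In fact the proof
of (\ref{mod}) works for every nonzero real matrix $\Delta$ whose rows and
columns sum to zero.

(2) The charged leptons need not be assigned to three $S_3$ singlets, as was
inferred in Ref.~\cite{KS}. By Theorems~2 and~3, all fermions can belong to
the singlet plus doublet, with phases as the only breaking. We make no claim
that the lepton phases in Theorem~3 are small.

(3) A predictive model must restrict the phases or the moduli. Equation
(\ref{MM}) is one such restriction. By the Proposition, the condition $a=b$
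and the symmetric quark mass matrices suggested in Ref.~\cite{KS} are also
physical restrictions rather than choices of basis. Whether the observed
quarks satisfy either of them is a separate question, which the Proposition
does not decide.

\begin{thebibliography}{99}
\bibitem{PS} S.~Pakvasa and H.~Sugawara, Phys. Lett. B 73 (1978) 61.
\bibitem{XYZ} Z.-z.~Xing, D.~Yang and S.~Zhou, Phys. Lett. B 690 (2010) 304;
S.~Zhou, Phys. Lett. B 704 (2011) 291.
\bibitem{DGS} S.~Dev, R.~R.~Gautam and L.~Singh, arXiv:1201.3755.
\bibitem{KS} T.~Kaneko and H.~Sugawara, \textit{Broken $S_3$ symmetry in
flavor physics}, arXiv:1011.5748.
\bibitem{USY} G.~C.~Branco, J.~I.~Silva-Marcos and M.~N.~Rebelo,
Phys. Lett. B 237 (1990) 446.
\bibitem{USYCP} G.~C.~Branco et al., arXiv:1101.5808.
\bibitem{FH} S.~Fraser and M.~Hyman, arXiv:2612.22874.
\bibitem{WB} G.~C.~Branco, L.~Lavoura and F.~Mota, Phys. Rev. D 39 (1989)
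3443; G.~C.~Branco, D.~Emmanuel-Costa and R.~Gonz\'alez Felipe,
Phys. Lett. B 477 (2000) 147.
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{Kak} S.~Kakutani, Ann. Math. 43 (1942) 739.
\bibitem{BK} S.~Basu and B.~Kundu, arXiv:2207.13302.
\bibitem{Dold} A.~Dold, Contemp. Math. 19 (1983) 65; J.~Matou\v{s}ek,
\textit{Using the Borsuk--Ulam Theorem} (Springer, 2003), Sec.~6.2.
\bibitem{Fil} P.~A.~Fillmore, Amer. Math. Monthly 76 (1969) 167. The theorem
states that every complex square matrix is unitarily similar to one with
constant diagonal.
\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, Phys. Rev. D 113 (2026)
095011, as quoted in Ref.~\cite{FH}.
\bibitem{KK} S.~K.~Kang and R.~Kumar, arXiv:2611.41339.
\bibitem{mutau} P.~F.~Harrison and W.~G.~Scott, Phys. Lett. B 547 (2002) 219;
W.~Grimus and L.~Lavoura, Phys. Lett. B 579 (2004) 113.
\bibitem{XZ} S.~F.~King and C.~C.~Nishi, arXiv:1807.00023;
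Z.-z.~Xing and D.~Zhang, arXiv:1901.07912.
\bibitem{NuFIT} I.~Esteban et al., JHEP 12 (2024) 216; NuFIT~6.1,
\texttt{www.nu-fit.org}.
\end{thebibliography}

\end{document}
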